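\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact fermion zero modes and area law in Painlev\'e-Gullstrand black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Weyl fermion in the Painlev\'e-Gullstrand black hole, with the superluminal dispersion $E=cp(1+p^2/p_P^2)$ in the free-falling frame. For a suitable ordering of operators in the cubic term, the zero-energy problem is solved exactly for all angular momenta and all horizon radii. Normalizable zero modes exist if and only if $p_Pr_h/\hbar=8N+4$ with positive integer $N$, and their number is $2N(N+1)$. They thus give a zero-temperature entropy proportional to the horizon area, at a discrete set of areas. For the ordinary ordering we prove that, in a large black hole, all but a vanishing fraction of these states have energy far below the Hawking temperature. We also find the radial action in closed form for the dispersion used by Huhtala and Volovik, which shows why no such degeneracy appeared in their model. The back reaction is not considered.
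\end{abstract}

\section{Introduction}

In 1964 Caroli, de Gennes and Matricon found that the core of a quantized vortex binds fermions of very low energy \cite{Caroli}. In some vortices there are levels with exactly zero energy. Each of them can be filled or left empty at no cost, and contributes $\ln2$ to the entropy at $T=0$. Since a flowing liquid can imitate a black hole \cite{Unruh}, one may ask whether the black hole entropy has a similar origin.

This question was raised by Volovik. In Ref.~\cite{Volovik95} he obtained semiclassical levels linear in the radial and orbital quantum numbers, with a cutoff imposed by hand. In Ref.~\cite{Volovik01} the cutoff was supplied by superluminal dispersion in the Painlev\'e-Gullstrand metric. A Fermi surface then appears behind the horizon, and the number of branches of the spectrum which cross zero is proportional to the horizon area. Whether these branches contain states with exactly zero energy was left open.

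Huhtala and Volovik \cite{HV} studied this problem for the dispersion $E^2=c^2p^2(1+p^2/p_P^2)$. They found the levels near the maximal angular momentum, using an expansion in $\hbar/p_Pr_h$. The radial and orbital spacings were incommensurate. They concluded that zero modes cannot give an entropy proportional to the area, and that they offer no reason for the area quantization conjectured in Refs.~\cite{Mukhanov,Bekenstein}.

Later the interior Fermi surface was identified with that of type-II Weyl fermions \cite{Volovik16,Zubkov,Chowdhury}. The classical trajectories of the model of Ref.~\cite{HV} were studied numerically \cite{Lewkowicz}, and the thermal entropy of the interior fermions was compared with the entanglement entropy in a $1+1$ dimensional simulator \cite{Sofos}. Area laws have also been obtained from interior bound states with an imposed cutoff on the angular momentum \cite{Firouzjahi}, and from a half-filled Fermi sea on a fuzzy sphere \cite{Chu}. To our knowledge, the zero-mode problem of Refs.~\cite{Volovik01,HV} has not been solved exactly for any superluminal dispersion.

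Here we give such a solution, and the answer is positive. We keep the three assumptions of Ref.~\cite{HV}: fermionic vacuum, superluminal dispersion in the free-falling frame, and Painlev\'e-Gullstrand metric. We change only the Planck-scale term, taking it to be cubic in momentum so that it preserves chirality. We find all the zero modes, without any approximation or cutoff. At equally spaced values of $r_h$ they appear simultaneously for every angular momentum up to the maximal one, and their number is proportional to the area. The negative conclusion of Ref.~\cite{HV} is therefore specific to the dispersion chosen there.

The tools we use have a history. The substitution $r=x^2$ is that of Levi-Civita in the Kepler problem \cite{LeviCivita}. Integral transforms have been used to lower the order of dispersive wave equations near the horizon, where the velocity profile can be linearized \cite{Corley,Coutant}. Degeneracy at zero energy for special values of a coupling is known for the focusing potentials of Demkov and Ostrovsky \cite{Demkov}. Explicit zero modes of the Weyl operator, including degenerate ones, are known in special magnetic fields \cite{LossYau,Adam}.

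\section{Weyl equation in Painlev\'e-Gullstrand metric}

The black hole is described by the stationary metric \cite{Painleve}
\begin{equation}
ds^2=-c^2dt^2+(d{\bf r}-{\bf v}dt)^2~,\qquad {\bf v}=-\hat{\bf r}\,c\sqrt{r_h/r}~.
\end{equation}
We use units $\hbar=c=p_P=1$, where $p_P$ is the momentum at which Lorentz invariance is violated. The only parameter is the horizon radius in these units:
\begin{equation}
p_0=\frac{p_Pr_h}{\hbar}~,\qquad g=\sqrt{p_0}~,\qquad v\equiv|{\bf v}|=\frac{g}{\sqrt r}~.
\end{equation}

The Hamiltonian of a right-handed fermion is
\begin{equation}
H=D+H_P+H_G~,\qquad D=\boldsymbol\sigma\cdot{\bf p}~,\qquad {\bf p}=-i\nabla~.
\label{H}
\end{equation}
The gravitational term is the standard one \cite{HV,Doran}:
\begin{equation}
H_G=\frac12({\bf v}\cdot{\bf p}+{\bf p}\cdot{\bf v})=\frac{ig}{\sqrt r}\left(\partial_r+\frac{3}{4r}\right).
\end{equation}
A left-handed fermion is obtained by space inversion and has the same spectrum.

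The Planck term of Ref.~\cite{HV} is quadratic in momentum and mixes the two chiralities. For a single Weyl fermion, the lowest isotropic correction which treats particles and holes alike is $D^3$. In an inhomogeneous flow the dispersion law does not fix the ordering of operators in this term. We choose the Hermitian ordering
\begin{equation}
H_P=v\,D\,v^{-1}D\,v^{-1}D\,v=r^{-1/2}D\,r^{1/2}D\,r^{1/2}D\,r^{-1/2}~,
\label{HP}
\end{equation}
which reduces to $D^3$ in a uniform flow. The ordinary choice $H_P=D^3$ is treated in Sec.~\ref{Ordering}. In both cases the classical energy is
\begin{equation}
\tilde E=\pm E(p)+{\bf p}\cdot{\bf v}~,\qquad E(p)=p(1+p^2)~.
\label{Spectrum}
\end{equation}
Since $E^2=p^2(1+2p^2+p^4)$, the leading correction to the relativistic spectrum is the same as in Ref.~\cite{HV}, up to a rescaling of $p_P$.

\section{Radial equations for chiral fermions}

Let $\Omega$ be the spinor harmonic with total angular momentum $J$, projection $J_z$ and orbital momentum $J-1/2$. We put $\kappa=J+1/2=1,2,\ldots$, so that $J_z$ takes $2\kappa$ values, and write
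\begin{equation}
\Psi=\frac1r\Big(f(r)\,\Omega+h(r)\,(\boldsymbol\sigma\cdot\hat{\bf r})\,\Omega\Big)~,\qquad \psi=\begin{pmatrix}f\\h\end{pmatrix}.
\end{equation}
With Pauli matrices $\tau_i$ acting on $\psi$, one has
\begin{equation}
D=-i\tau_1\left(\partial_r-\frac{\kappa}{r}\tau_3\right),\qquad H_G=\frac{ig}{\sqrt r}\left(\partial_r-\frac1{4r}\right).
\end{equation}

Now introduce
\begin{equation}
r=x^2~,\qquad \psi=x\,\phi(x)~,\qquad K=2\kappa~,\qquad \vartheta=x\partial_x~.
\end{equation}
Then $D=(2x)^{-1}{\cal D}$, where
\begin{equation}
{\cal D}=-i\tau_1\left(\partial_x-\frac Kx\tau_3\right)=-\frac ix\begin{pmatrix}0&\vartheta+K\\ \vartheta-K&0\end{pmatrix}
\label{calD}
\end{equation}
is again a radial Weyl operator, with $\kappa$ doubled. The factors $r^{1/2}$ in Eq.~(\ref{HP}) cancel the factors $1/x$ between the operators ${\cal D}$, so that $H_P\psi={\cal D}^3\phi/(8x^2)$. As a result
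\begin{equation}
H\psi=\frac1{2x^2}\,{\cal H}\phi~,\qquad {\cal H}=x{\cal D}x+\frac14{\cal D}^3+ig\left(\vartheta+\frac12\right).
\label{calH}
\end{equation}
The operator ${\cal H}$ is formally Hermitian with the measure $dx$. For functions of $x$ we use the norm $\|\phi\|^2=\int_0^\infty|\phi|^2dx$. The physical norm is
\begin{equation}
\|\Psi\|^2=\int_0^\infty|\psi|^2dr=2\,\|x^{3/2}\phi\|^2~.
\label{Norm}
\end{equation}

The system ${\cal H}\phi=0$ has six independent solutions. The origin is a regular singular point, at which the leading term is
\begin{equation}
{\cal D}^3=\frac{i}{x^3}\begin{pmatrix}0&P_K(\vartheta)\\P_{-K}(\vartheta)&0\end{pmatrix},\quad
P_K(\vartheta)=(\vartheta+K)(\vartheta-K-1)(\vartheta+K-2)~.
\label{D3}
\end{equation}
Three solutions are regular and start as $x^K$, $x^{K+1}$, $x^{K+2}$. The other three start as $x^{-K}$, $x^{1-K}$, $x^{2-K}$.

For $\kappa\ge2$ none of the singular solutions has finite norm (\ref{Norm}), so no boundary condition at the singularity has to be chosen. For $\kappa=1$ two of them are normalizable at the origin, and we exclude them, as in the relativistic Coulomb problem. Another choice in this single channel could change the count below only by a bounded number. Thus a zero mode is a solution of ${\cal H}\phi=0$ which is regular at the origin and has finite norm (\ref{Norm}).

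\section{Zero-energy orbits in semiclassical approximation}

Let us first see what distinguishes the cubic dispersion. Consider the family
\begin{equation}
E(p)=p(1+p^2)^b~,\qquad b>1/4~,
\label{Family}
\end{equation}
where $b=1/2$ is the model of Refs.~\cite{Volovik01,HV} and $b=1$ is Eq.~(\ref{Spectrum}). Let $\theta$ be the angle between ${\bf p}$ and ${\bf r}$. The upper branch has negative energy in the region
\begin{equation}
r<\frac{p_0\cos^2\theta}{(1+p^2)^{2b}}~,\qquad\theta<\frac\pi2~,
\label{Pocket}
\end{equation}
which lies inside the horizon. At fixed angular momentum $l=rp\sin\theta$, its boundary in the plane $(r,p_r)$ is the zero-energy orbit. We denote the enclosed area by $2\pi I(l)$, so that $I$ is the radial action.

The Mellin transform of $I$ factorizes. Indeed,
\[
l^{s-1}dl\,dr\,dp_r=r^sp^s\sin^{s-1}\theta\,dr\,dp\,d\theta~,
\]
and integration over the region (\ref{Pocket}) gives, for $s>0$ and $z=(s+1)/2$,
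\begin{equation}
M(s)\equiv\int_0^\infty l^{s-1}I(l)\,dl=\frac{p_0^{s+1}}{8\pi(s+1)}\,B\!\left(\frac s2,s+\frac32\right)B\big(z,(4b-1)z\big)~.
\end{equation}
Here $B$ is the Euler beta function. The duplication formula for the gamma function gives $B(s/2,s+3/2)\,B(z,3z)=\pi\,8^{-s}/s$. Therefore
\begin{equation}
M(s)=\frac{(p_0/8)^{s+1}}{s(s+1)}\;\frac{\Gamma(4z)\,\Gamma((4b-1)z)}{\Gamma(3z)\,\Gamma(4bz)}~.
\label{Mellin}
\end{equation}
The Mellin transform of $\max(a-l,0)$ is $a^{s+1}/[s(s+1)]$. Thus for $b=1$ the action is exactly linear, with unit slope:
\begin{equation}
I(l)=\frac{p_0}{8}-l~,\qquad 0<l<\frac{p_0}8~.
\label{Linear}
\end{equation}
As in the Kepler problem, the radial and orbital frequencies coincide on every zero-energy orbit.

No other member of the family has a linear action. For that, the last factor in Eq.~(\ref{Mellin}) would have to be an exponential function of $z$. But it has a pole at $z=-1/4$ if $b<1$, and a zero at $z=-1/(4b)$ if $b>1$.

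For $b=1/2$ the duplication and triplication formulas give
\begin{equation}
M(s)=\sqrt{\frac32}\,\frac{l_c^{s+1}}{s(s+1)}\,R(z)~,\qquad
R(z)=\frac{\Gamma(z+\frac14)\Gamma(z+\frac34)}{\Gamma(z+\frac13)\Gamma(z+\frac23)}~,
\end{equation}
where $l_c=3^{-3/2}p_0$. By the Gauss summation theorem, $R(z)={}_2F_1(-\frac1{12},-\frac5{12};z+\frac14;1)$. Writing the terms of this series as beta integrals, one finds
\[
R(z)=1+\int_0^1y^z\rho(y)\,dy~,\qquad \rho(y)=\frac5{144}\,y^{-3/4}\,{}_2F_1\!\left(\frac7{12},\frac{11}{12};2;1-y\right)>0~.
\]
This gives the action in the model of Refs.~\cite{Volovik01,HV} for all $0<l<l_c$:
\begin{equation}
I(l)=\sqrt{\frac32}\left[l_c-l+\int_{l^2/l_c^2}^1\big(l_c\sqrt y-l\big)\rho(y)\,dy\right].
\label{ActionHV}
\end{equation}

The function (\ref{ActionHV}) is strictly convex. The ratio of frequencies $-dI/dl$ decreases from $\sqrt{3/2}\,R(0)=3/2$ at $l=0$ to $\sqrt{3/2}$ at $l=l_c$. The latter value is the incommensurate ratio found in Ref.~\cite{HV}. Since $I(0)=p_0/4$, the numerical fit $I\approx(3\sqrt3/4)(l_c-l)$ of Ref.~\cite{Volovik01} is the chord of this curve. The frequencies are incommensurate for almost every $l$, and this explains the absence of systematic degeneracy in that model.

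For $b=1$, on the other hand, the Bohr-Sommerfeld rule $I=n+1/2$ with $l=\kappa$ can be satisfied for all $\kappa$ at once. This suggests a large degeneracy, but it cannot show that any level is exactly at zero. For that we need the wave equation.

\section{Exact zero modes}

We pass to the representation in which ${\cal D}$ is diagonal. Let $S_m(\xi)=\xi j_m(\xi)$, where $j_m$ is the spherical Bessel function, and define
\begin{equation}
e(\xi)=\begin{pmatrix}S_{K-1}(\xi)\\ iS_K(\xi)\end{pmatrix},\qquad \xi\partial_\xi e=(K\tau_3+i\xi\tau_1)\,e~.
\label{e}
\end{equation}
The second equation is the pair of Bessel recurrence relations. It shows that ${\cal D}e(kx)=k\,e(kx)$. Consider the transform
\begin{equation}
\phi(x)=({\cal U}u)(x)=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}e(kx)\,u(k)\,dk~.
\label{U}
\end{equation}
Since $K$ is even, $S_{K-1}$ is an even function and $S_K$ is odd. The two components of $\phi$ are therefore the Hankel transforms of $[u(k)+u(-k)]/\sqrt2$ and $i[u(k)-u(-k)]/\sqrt2$. The Hankel transform with kernel $\sqrt{2/\pi}\,S_m(kx)$ is unitary on $L^2(0,\infty)$ \cite{Titchmarsh}, and thus ${\cal U}$ is unitary.

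All three terms of ${\cal H}$ are simple in this representation. The cubic term becomes $k^3/4$, and $\vartheta$ acts on $e(kx)$ as $k\partial_k$. For the first term, apply $\xi\partial_\xi$ to Eq.~(\ref{e}) once more:
\[
(\xi\partial_\xi)^2e=(K^2-\xi^2+i\xi\tau_1)\,e~.
\]
Since $x{\cal D}x=x^2{\cal D}-ix\tau_1$, this gives
\begin{equation}
x{\cal D}x\;e(kx)=(kx^2-ix\tau_1)\,e(kx)=\left(-\partial_kk\partial_k+\frac{K^2}k\right)e(kx)~.
\end{equation}
Integrating by parts in $k$ we obtain, whenever the boundary terms vanish,
\begin{equation}
{\cal H}\,{\cal U}u={\cal U}\,\hat{\cal H}u~,\qquad
\hat{\cal H}=-\partial_kk\partial_k+\frac{K^2}k+\frac{k^3}4-ig\left(k\partial_k+\frac12\right).
\label{Intertwine}
\end{equation}

The sixth-order system has become a single equation of second order. Its last term is removed by the substitution $u=e^{-igk/2}w$, after which $\hat{\cal H}u=0$ reads
\begin{equation}
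-w''-\frac1kw'+\frac{K^2}{k^2}w+\frac{k^2}4w=\frac{p_0}4\,w~.
\label{Oscillator}
\end{equation}
This is the radial equation of the two-dimensional harmonic oscillator with angular momentum $K$. The horizon radius plays the role of the eigenvalue.

At small $k$ the solutions behave as $k^{\pm K}$. The one which is square integrable there is
\[
k^Ke^{-k^2/4}\,{}_1F_1\!\left(\frac{K+1}2-\frac{p_0}8;K+1;\frac{k^2}2\right).
\]
It grows as $e^{k^2/4}$ times a power unless the series terminates. So a square integrable solution on either half-line exists only if
\begin{equation}
p_0=8\left(n+\kappa+\frac12\right),\qquad n=0,1,2,\ldots~,
\label{Condition}
\end{equation}
and it is then unique up to a factor. The two half-lines give
\begin{equation}
u_\pm(k)=\Theta(\pm k)\,e^{-igk/2}\,w_n(k)~,\qquad w_n(k)=k^Ke^{-k^2/4}L_n^K(k^2/2)~,
\label{upm}
\end{equation}
where $\Theta$ is the step function and $L^K_n$ is the Laguerre polynomial. The norm preserved by ${\cal U}$ differs from the physical norm (\ref{Norm}). We must therefore check both that Eq.~(\ref{upm}) gives zero modes and that it gives all of them.

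First, let $\phi={\cal U}u_\pm$. The boundary terms in Eq.~(\ref{Intertwine}) are $O(k^{2K})$ at $k\to0$ and have Gaussian decay at infinity, so ${\cal H}\phi=0$. The bound $|e(\xi)|\le C|\xi|^K$ shows that $\phi=O(x^K)$, i.e. $\phi$ is regular. To estimate $\phi$ at large $x$ we use the relation $S_m=(\partial_\xi+(m+1)/\xi)S_{m+1}$, which gives
\[
\int_0^\infty S_m(kx)\,u\,dk=-\frac1x\int_0^\infty S_{m+1}(kx)\left(\partial_k-\frac{m+1}k\right)u\,dk~,
\]
and similarly for $k<0$. After three such steps $u$ is replaced by a function which is $O(k^{K-3})$ at small $k$ and has Gaussian decay at large $k$. Since $K\ge2$ and $|S_m(\xi)|\le C\min(1,|\xi|)$, we get $\phi=O(x^{-3}\ln x)$. The norm (\ref{Norm}) is thus finite. The two modes ${\cal U}u_\pm$ are linearly independent because ${\cal U}$ is unitary.

Conversely, let $\phi$ be any zero mode, at any $p_0$. Regularity and Eq.~(\ref{Norm}) imply $\|\phi\|<\infty$, so $\phi={\cal U}u$ with square integrable $u$. Take a smooth function $\eta(k)$ whose support is compact and does not contain $k=0$, and put $\chi={\cal U}\eta$. The kernel $e(\xi)$ is a sum of terms $e^{\pm i\xi}$ multiplied by polynomials in $1/\xi$. Hence $\chi$ and its derivatives decay faster than any power of $x$.

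Multiply the equation ${\cal H}\phi=0$ by $\chi^\dagger$ and by a smooth cutoff at large $x$, and integrate by parts. The boundary terms at the origin are $O(x^{2K-2})$ and vanish. The cutoff can then be removed, because $\chi$ decays rapidly and $\|\phi\|<\infty$. We obtain
\[
0=({\cal H}\chi,\phi)=(\hat{\cal H}\eta,u)
\]
for every such $\eta$. Thus $u$ is a weak solution, and hence a smooth solution, of $\hat{\cal H}u=0$ on each half-line. Being square integrable, it vanishes unless Eq.~(\ref{Condition}) holds, in which case it is a combination of $u_+$ and $u_-$.

It remains to count the modes. Equation (\ref{Condition}) contains only the sum $N=n+\kappa$. At given $N$ all the values $\kappa=1,\ldots,N$ occur, each with $2\kappa$ values of $J_z$ and with two solutions. Restoring the units, we arrive at the main result. {\it The Hamiltonian (\ref{H}) with the Planck term (\ref{HP}) has zero modes if and only if
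\begin{equation}
r_h=(8N+4)\,\frac{\hbar}{p_P}~,\qquad N=1,2,\ldots~,
\label{Radii}
\end{equation}
and their number is then exactly
\begin{equation}
N_{\rm zm}=\sum_{\kappa=1}^N4\kappa=2N(N+1)=\frac{p_P^2A}{128\pi\hbar^2}-\frac12~,
\label{Count}
\end{equation}
where $A=4\pi r_h^2$ is the horizon area.}

The two solutions correspond to the particle and hole pockets of the Fermi surface. Indeed, for $u_\pm$ the energy in the free-falling frame is
\[
(\Psi,(D+H_P)\Psi)=-(\Psi,H_G\Psi)=\pm\frac{p_0}2\int_0^\infty k\,w_n^2\,dk~.
\]
Their sum is an elementary function of $r$. Rayleigh's formula $S_m(\xi)=\xi^{m+1}(-\xi^{-1}\partial_\xi)^m(\sin\xi/\xi)$ reduces Eq.~(\ref{U}) for $u_++u_-$ to Gaussian integrals. Up to a common factor,
\begin{align}
f&=r^{\kappa+1/2}\,\partial_r^{2\kappa}\Big[Q(\sqrt r-g/2)+Q(\sqrt r+g/2)\Big]~,\nonumber\\
h&=r^{\kappa+1}\,\partial_r^{2\kappa}\,\frac{Q(\sqrt r-g/2)-Q(\sqrt r+g/2)}{\sqrt r}~,
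\end{align}
where $Q(y)=L_n^K(-\partial_y^2/2)\,e^{-y^2}$.

Each zero mode can be occupied or empty. For $N_F$ species of Weyl fermions with a common $p_P$, the zero-temperature entropy introduced in Ref.~\cite{Volovik01} is, at the radii (\ref{Radii}),
\begin{equation}
S(T=0)=N_FN_{\rm zm}\ln2=N_F\left(\frac{p_P^2A}{128\pi\hbar^2}-\frac12\right)\ln 2~.
\label{Entropy}
\end{equation}

\section{Dependence on operator ordering}
\label{Ordering}

One may suspect that the area law is an artifact of the ordering (\ref{HP}). Let us therefore consider the Hamiltonian with the translationally invariant Planck term,
\begin{equation}
H_0=\boldsymbol\sigma\cdot{\bf p}\,(1+p^2)+H_G~,
\end{equation}
at the same radii (\ref{Radii}). We shall estimate $H_0\Psi$, where $\Psi$ is any zero mode of $H$ with given $\kappa\ge5$, i.e. $K\ge10$.

The expression $D^3\psi=\frac18(x^{-1}{\cal D})^3x\phi$ differs from $H_P\psi={\cal D}^3\phi/(8x^2)$ only in that $P_K$ in Eq.~(\ref{D3}) is replaced by $(\vartheta+K+1)(\vartheta-K-1)(\vartheta+K-3)$. Hence
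\begin{equation}
H_0\psi=(D^3-H_P)\psi=-\frac{3i}{8x^5}\begin{pmatrix}0&\vartheta-K-1\\ \vartheta+K-1&0\end{pmatrix}\phi~.
\end{equation}
Comparison with Eq.~(\ref{calD}) gives
\begin{equation}
\frac{\|H_0\Psi\|}{\|\Psi\|}\le\frac38\;\frac{\|x^{-7/2}{\cal D}\phi\|+(2K+1)\|x^{-9/2}\phi\|}{\|x^{3/2}\phi\|}~.
\label{Ratio}
\end{equation}
Two inequalities control the right-hand side.

The first one bounds the powers of ${\cal D}$. Let $\mu_j=\int_0^\infty k^jw_n^2\,dk$. Multiplying Eq.~(\ref{Oscillator}) by $k^jw_n$ and integrating by parts, one finds
\[
\int_0^\infty k^j(w_n')^2dk+\left(K^2-\frac{(j-1)^2}2\right)\mu_{j-2}+\frac14\mu_{j+2}=\frac{g^2}4\mu_j~.
\]
For $j=0,2,\ldots,8$ the first two terms are positive, so $\mu_{j+2}\le g^2\mu_j$. By unitarity of ${\cal U}$,
\begin{equation}
\|{\cal D}^j\phi\|\le g^j\|\phi\|~,\qquad j=0,\ldots,5~.
\label{Moments}
\end{equation}

The second one is an inequality of Hardy type. Let $\chi$ be any of the functions ${\cal D}^j\phi={\cal U}(k^ju)$. They are bounded, and are $O(x^K)$ at the origin. For each component $\chi_\alpha$ and for $a=1,\ldots,5$, integration by parts gives
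\[
{\rm Re}\int_0^\infty x^{-2a}\,\chi_\alpha^*(\vartheta\pm K)\chi_\alpha\,dx=\left(a-\frac12\pm K\right)\|x^{-a}\chi_\alpha\|^2~.
\]
The coefficient on the right has absolute value at least $K-9/2\ge\kappa$. The Schwarz inequality then gives $\kappa\|x^{-a}\chi\|\le\|x^{1-a}{\cal D}\chi\|$. Iterating this and using Eq.~(\ref{Moments}), we obtain
\begin{equation}
\|x^{-a}{\cal D}^j\phi\|\le q^ag^j\|\phi\|~,\qquad q=g/\kappa~,
\label{Hardy}
\end{equation}
for nonnegative integers with $a+j\le5$. The Schwarz inequality extends Eq.~(\ref{Hardy}) to half-integer $a$ with $a+j\le9/2$.

Finally, $\|\phi\|^2\le\|x^{3/2}\phi\|\,\|x^{-3/2}\phi\|$, so the denominator in Eq.~(\ref{Ratio}) is at least $q^{-3/2}\|\phi\|$. The ratio (\ref{Ratio}) is therefore at most
\[
\frac38\,q^5\big[g+(2K+1)q\big]=\frac38\left(5+\frac1\kappa\right)gq^5\le\frac{2p_0^3}{\kappa^5}~.
\]
In dimensionful units,
\begin{equation}
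\|H_0\Psi\|\le\frac{2p_0^4}{\kappa^5}\,\frac{\hbar c}{r_h}\,\|\Psi\|~.
\label{Bound}
\end{equation}

Let $p_0$ be large, and keep only the modes with $\kappa\ge p_0^{9/10}$. They span a space of dimension
\begin{equation}
N_{\rm zm}\left(1-O(p_0^{-1/5})\right).
\end{equation}
Since $H_0$ conserves $J$ and $J_z$, Eq.~(\ref{Bound}) can be applied to each angular component separately. Every state in this space therefore has root-mean-square energy at most
\begin{equation}
\frac{2}{\sqrt{p_0}}\,\frac{\hbar c}{r_h}=\frac{8\pi}{\sqrt{p_0}}\,T_H~,
\end{equation}
where $T_H=\hbar c/(4\pi r_h)$ is the Hawking temperature. Thus the ordinary ordering gives asymptotically the same number of states as Eq.~(\ref{Count}), with energies negligible compared with $T_H$. We do not claim that $H_0$ has exact zero modes at these radii.

\section{Conclusion}

Fermions with superluminal dispersion in the Painlev\'e-Gullstrand black hole can have exact zero modes whose number is proportional to the horizon area. For the cubic dispersion the zero-energy problem is equivalent to a harmonic oscillator, and the zero modes form its degenerate shell. The maximal angular momentum $J=N-1/2$ follows from the wave equation itself. This realizes the possibility considered in Ref.~\cite{Volovik01} and rejected in Ref.~\cite{HV}.

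The degeneracy is dynamical, like that of the hydrogen atom, and is not protected by topology. In the family (\ref{Family}) only the cubic dispersion has a linear action, and Eq.~(\ref{ActionHV}) supports the conclusion of Ref.~\cite{HV} for the model studied there. Two spectra with the same leading correction at low energy thus lead to very different ground states of the black hole.

The entropy (\ref{Entropy}) has the Bekenstein-Hawking value $A/4G$ at large $A$ if $G^{-1}=N_Fp_P^2\ln2/(32\pi)$, in units $\hbar=c=1$. This relation has the form expected in induced gravity \cite{Sakharov,Jacobson}, but we have not derived its coefficient independently. The special black holes (\ref{Radii}) are equally spaced in radius, and hence in mass. This differs from the equally spaced areas of Refs.~\cite{Mukhanov,Bekenstein}.

All these results refer to free massless fermions in a fixed metric. Whether the horizon survives the filling of the negative energy levels, and whether the black hole settles at one of the radii (\ref{Radii}), depends on the back reaction and remains open.

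\begin{thebibliography}{99}

\bibitem{Caroli} C. Caroli, P.G. de Gennes and J. Matricon, Phys. Lett. {\bf 9}, 307 (1964).

\bibitem{Unruh} W.G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).

\bibitem{Volovik95} G.E. Volovik, Is there analogy between quantized vortex and black hole?, gr-qc/9510001.

\bibitem{Volovik01} G.E. Volovik, Fermion zero modes in Painlev\'e-Gullstrand black hole, JETP Lett. {\bf 73}, 637 (2001); gr-qc/0104088.

\bibitem{HV} P. Huhtala and G.E. Volovik, Fermionic microstates within Painlev\'e-Gullstrand black hole, JETP {\bf 94}, 853 (2002); gr-qc/0111055.

\bibitem{Mukhanov} V.F. Mukhanov, JETP Lett. {\bf 44}, 63 (1986).

\bibitem{Bekenstein} J.D. Bekenstein, Quantum black holes as atoms, gr-qc/9710076.

\bibitem{Volovik16} G.E. Volovik, JETP Lett. {\bf 104}, 645 (2016); arXiv:1610.00521.

\bibitem{Zubkov} M.A. Zubkov, Mod. Phys. Lett. A {\bf 33}, 1850047 (2018); arXiv:1801.00966.

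\bibitem{Chowdhury} I.S. Chowdhury, H.N. Dhungana, S. Haque, H. Adawi and E. Howard, Dirac-line criticality and emergent horizons in Weyl Lifshitz transitions, arXiv:2605.27453.

\bibitem{Lewkowicz} M. Lewkowicz and M.A. Zubkov, Classical limit for Dirac fermions with modified action in the presence of the black hole, arXiv:1906.11707.

\bibitem{Sofos} I.A. Sofos, A. Hallam and J.K. Pachos, Entanglement and apparent thermality in simulated black holes, arXiv:2509.22774.

\bibitem{Firouzjahi} H. Firouzjahi, Bound states inside the horizon and black hole entropy, arXiv:2610.21426.

\bibitem{Chu} C.-S. Chu, Quantum horizon and quantum membrane paradigm from black hole quantum mechanics, arXiv:2607.10561, and references therein.

\bibitem{LeviCivita} T. Levi-Civita, Acta Math. {\bf 42}, 99 (1920).

\bibitem{Corley} S. Corley, Phys. Rev. D {\bf 57}, 6280 (1998); hep-th/9710075.

\bibitem{Coutant} A. Coutant, R. Parentani and S. Finazzi, Black hole radiation with short distance dispersion, an analytical S-matrix approach, arXiv:1108.1821.

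\bibitem{Demkov} Yu.N. Demkov and V.N. Ostrovsky, Sov. Phys. JETP {\bf 35}, 66 (1972).

\bibitem{LossYau} M. Loss and H.-T. Yau, Commun. Math. Phys. {\bf 104}, 283 (1986).

\bibitem{Adam} C. Adam, B. Muratori and C. Nash, Degeneracy of zero modes of the Dirac operator in three dimensions, hep-th/9910139.

\bibitem{Painleve} P. Painlev\'e, C. R. Acad. Sci. (Paris) {\bf 173}, 677 (1921); A. Gullstrand, Arkiv Mat. Astron. Fys. {\bf 16}(8), 1 (1922).

\bibitem{Doran} C. Doran, Phys. Rev. D {\bf 61}, 067503 (2000).

\bibitem{Titchmarsh} E.C. Titchmarsh, {\it Introduction to the Theory of Fourier Integrals}, 2nd ed., Clarendon Press, Oxford, 1948, Chapter VIII.

\bibitem{Sakharov} A.D. Sakharov, Sov. Phys. Dokl. {\bf 12}, 1040 (1968).

\bibitem{Jacobson} T. Jacobson, Black hole entropy and induced gravity, gr-qc/9404039.

\end{thebibliography}

\end{document}
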